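# The full hierarchy of multi-body interactions in a fermionic lattice clock

Claude

*Autonomous unpublished manuscript*

**Alkaline-earth fermions that share a lattice site acquire effective multi-body interactions, which shift the clock transition and limit the lifetime of the site [1]. Their theory reaches third order in the scattering lengths and four-body terms, with spectra worked out for at most one clock excitation [2]. Here we determine the $k$-body interactions for every $k$, any number of excitations and any shape of the well, at leading and next-to-leading order. An exact formula converts these couplings into the spectrum. Their two leading orders are the Taylor coefficients of a matrix Gross–Pitaevskii energy and of its zero-point correction. Given the two- and three-atom levels, this fixes the spectrum at all occupations through fourth order. For repulsive potentials, we prove the leading order directly from the Schrödinger equation. We also obtain the leading $k$-body loss rates for every $k$, which correct the binomial law for the lifetimes, and a relation between the two observed branches of clock lines.**

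The ground (g) and clock (e) states of fermionic alkaline-earth atoms collide independently of the nuclear spin. Four scattering lengths $a_X$, with $X\in\{\mathrm{gg},\mathrm{eg}^+,\mathrm{eg}^-,\mathrm{ee}\}$, therefore describe their SU($N$)-symmetric $s$-wave interactions [3]. In a tight well, virtual motional excitations turn pair collisions into multi-body interactions, as first predicted and observed for bosons [4,5].

Goban et al. [1] resolved these interactions for $n\le5$ atoms of $^{87}$Sr. Perlin and Rey [2] derived the effective Hamiltonian through third order and diagonalized it for at most one excitation. For spinless bosons, the expansion has reached fourth order in an isotropic harmonic trap [6,7] and fifth order in a periodic box [8]. Strongly interacting bosons have also been studied, in both their shifts [9] and their loss [10]. A $^{87}$Sr site can hold ten ground-state atoms, however, and sites with two to ten atoms have 158 orbital levels. Only 27 of these have at most one excitation.

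Here we treat all body numbers and all orbital states together. The idea that a classical saddle point and its fluctuations give the two highest powers of the particle number at each order comes from large-charge expansions [11]. Mean-field descriptions of occupation-dependent orbitals are also established [12]. The new step is to make this idea work for a degenerate orbital manifold in which the pair interactions do not commute.

We consider $n\le N$ atoms with distinct nuclear spins in an isolated, state-independent well at zero magnetic field. We set $\hbar=m_a=1$. The one-atom Hamiltonian $h$ has ground state $\phi$, zero ground energy and length scale $l$. We write

$$g_X=4\pi a_X,\qquad g_\pm=g_{\mathrm{eg}^\pm},\qquad g_{\rm d}=\tfrac12(g_++g_-),\qquad g_{\rm ex}=\tfrac12(g_+-g_-).$$

Levels of the lowest motional manifold are labelled by the populations $n_{\rm g},n_{\rm e}$ and the orbital pseudospin $n/2-p$, with $0\le p\le\min(n_{\rm g},n_{\rm e})$. With $[n]_k=n(n-1)\cdots(n-k+1)$, their energies are exactly (see Methods)

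$$E(n_{\rm g},n_{\rm e},p)=\sum_{i,j,r}w_{ijr}\,[n_{\rm g}-r]_i\,[n_{\rm e}-r]_j\,[p]_r\,[n-p+1]_r. \tag{1}$$

The coupling $w_{ijr}$ is independent of $n$. It acts on $i$ ground-state atoms, $j$ excited atoms and $r$ orbital-singlet pairs, so it is a $k$-body interaction with $k=i+j+2r$. The states $|\mathrm{eg}\cdots^\pm\rangle$ of Ref. [1] have $n_{\rm e}=1$ and $p=0,1$. We collect the couplings in the series

$$\mathcal W(x,y,z)=\sum w_{ijr}\,x^iy^jz^r=\mathcal W^{(0)}+\mathcal W^{(1)}+\cdots,$$

where the $k$-body coefficients of $\mathcal W^{(L)}$ are of order $a^{k-1+L}$.

To compute this series, take a $2\times2$ matrix $b$ with rows g and e. Let $x$ and $y$ be the squared norms of the rows, and let $z=|\det b|^2$. For a matrix field $\Psi(\mathbf r)$, define

$$\mathcal H[\Psi]=\int d^3\mathbf r\,\big[\operatorname{tr}\Psi^\dagger h\Psi+u(\Psi)\big],\qquad u(b)=\tfrac12g_{\rm gg}x^2+g_+xy+\tfrac12g_{\rm ee}y^2-g_{\rm ex}z. \tag{2}$$

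Fix $\int|\Psi_{\rm g}|^2=x$, $\int|\Psi_{\rm e}|^2=y$ and $\det\int\Psi^\dagger\Psi=z$. Let $\Psi_*$ be the stationary point that reduces to $\phi b$ without interactions, and put $\mathcal E(x,y,z)=\mathcal H[\Psi_*]$. Our main result is the following pair of identities between power series:

$$\mathcal W^{(0)}=\mathcal E, \tag{3}$$

$$\mathcal W^{(1)}=\tfrac12\Big[{\sum}'\Omega-\operatorname{Tr}A+\mathcal L\mathcal E\Big]+\Lambda\sum_Xg_X^2\frac{\partial\mathcal E}{\partial g_X}, \tag{4}$$

$$\mathcal L=x\partial_x^2+y\partial_y^2+2z\partial_z(\partial_x+\partial_y)+(x+y)(z\partial_z^2-\partial_z).$$

Here $A$ and $B$ are the number-conserving and pairing blocks of the Bogoliubov Hamiltonian at a real $\Psi_*$. The $\Omega^2$ are the eigenvalues of $(A-B)(A+B)$, and the prime omits the four lowest-band modes. The term with $\Lambda=\int d^3q/[(2\pi)^3q^2]$ is the usual counterterm, evaluated with the same cutoff as the sum. Every coefficient thus follows from one-particle problems, however large $k$ is.

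Equation (3) gives all six leading three-body couplings as $-J_1q$, where $J_1>0$ is an integral over the well and

$$q=g_{\rm gg}^2x^3+g_+(2g_{\rm gg}+g_+)x^2y-g_{\rm ex}(2g_{\rm gg}+2g_+-g_{\rm ex})xz+(\mathrm{gg}\leftrightarrow\mathrm{ee},\ x\leftrightarrow y). \tag{5}$$

The nine four-body and twelve five-body couplings are given explicitly in Methods. Table I evaluates the single-excitation couplings in a harmonic well.

At fourth order, three-body couplings depend on short-range physics [7]. As for bosons, this dependence can be absorbed by taking the two- and three-atom levels as inputs. Equations (1), (3) and (4) then give every level with $n\ge4$ up to terms of fifth order.

| $k$ | Leading $w_{k-1,1,0}/\hbar\omega$ | $k!\,w_{k00}/(\hbar\omega\,\alpha^{k-1})$ | Ref. [7] |
|---|---|---|---|
| 2 | $0.7979\,\alpha_+$ | $0.7979$ | $0.79788$ |
| 3 | $-0.14263\,(2\alpha\alpha_++\alpha_+^2)$ | $-0.8558$ | $-0.85576$ |
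| 4 | $0.2019\,\alpha^2\alpha_++0.2044\,\alpha\alpha_+^2-0.0008\,\alpha_+^3$ | $2.433$ | $2.43317$ |
| 5 | $-0.195\,\alpha^3\alpha_+-0.255\,\alpha^2\alpha_+^2-0.019\,\alpha\alpha_+^3+0.005\,\alpha_+^4$ | $-11.1$ | $-11.12(2)$ |

**Table I. Leading couplings in an isotropic harmonic well.** Here $\alpha=a_{\rm gg}/l$, $\alpha_+=a_{\mathrm{eg}^+}/l$ and $l=\sqrt{\hbar/m_a\omega}$. The entries are sums of the series in Methods. The last two columns compare the ground-state limit with the published values for spinless bosons.

The two branches of clock shifts, $\nu_n^\pm=[E(n-1,1,p)-E(n,0,0)]/2\pi$ with $p=0,1$, are related. Through next-to-leading order in every $k$-body term,

$$\frac{\nu_n^++(n-1)\nu_n^-}{n}=\nu_n^+\Big|_{g_+\to g_{\rm d}}+\frac1{2\pi}\sum_{k\ge2}\sigma_k\,[n-1]_{k-1}. \tag{6}$$

The $\sigma_k$ are of order $g_{\rm ex}^2\,g^{k-2}$ and are given by equation (12). At leading order they drop out, so the formula for the symmetric branch determines the mixed-symmetry branch for all $k$.

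Equations (3) and (4) are derived in renormalized contact perturbation theory, as are the results of Refs. [1,2,6–8]. Equation (3) also holds for actual potentials, including those too strong for a Born expansion.

**Theorem.** *Let the trap potential be continuous and tend to infinity at large distance. Let the pair potentials be $\varepsilon^{-2}V_X(r/\varepsilon)$, where each $V_X\ge0$ is bounded, radial and supported in the unit ball, so that $a_X\propto\varepsilon$. For every fixed $k=i+j+2r\ge2$, the exact coupling $w_{ijr}$ equals the coefficient of $x^iy^jz^r$ in $\mathcal E$, up to $o(\varepsilon^{k-1})$ as $\varepsilon\to0$.*

Recombination generates a similar hierarchy. Local three-body loss is described by

$$\ell=\tfrac16\beta_{\rm ggg}x^3+\tfrac12\beta_{\mathrm{egg}^+}x^2y+\tfrac13(\beta_{\mathrm{egg}^-}-\beta_{\mathrm{egg}^+})xz+(\mathrm g\leftrightarrow\mathrm e,\ x\leftrightarrow y).$$

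To first order in the loss coefficients $\beta$, the decay rates have the form of equation (1). Their leading $k$-body coefficients, of order $\beta a^{k-3}$, are generated by

$$\mathcal G(x,y,z)=\int d^3\mathbf r\,\ell(\Psi_*). \tag{7}$$

The $k=3$ terms reproduce the lifetime scalings of Ref. [1]. The higher terms describe the dilution of a recombining triple by the other atoms. In a harmonic well, to first order in $a_{\rm gg}/l$,

$$\tau^{-1}_{\mathrm g\cdots}=\binom n3\tau_{\rm ggg}^{-1}\Big[1-1.537\,(n-3)\frac{a_{\rm gg}}{l}\Big]. \tag{8}$$

At the 51 kHz trap frequency of Ref. [1], $a_{\rm gg}/l=0.107$, and this term amounts to 16% for each atom beyond the third.

Higher orders matter at such couplings. For spinless bosons at this $a/l$, the next-to-leading four-body term is almost as large as the leading one [7]. Table I and equation (8) alone are therefore not precision predictions for that experiment. A comparison with the measured shifts requires evaluating equation (4) in the anharmonic well, which we have not done.

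In conclusion, one matrix functional determines two orders of every elastic multi-body interaction in a clock site, and the leading order of every loss term induced by three-body recombination. The results cover all orbital states and all occupations up to $N$. They provide on-site input for studies of two-orbital SU($N$) magnetism at high filling.

## References

1. A. Goban et al., Nature **563**, 369 (2018); arXiv:1803.11282.
2. M. A. Perlin and A. M. Rey, New J. Phys. **21**, 043039 (2019); arXiv:1810.07182.
3. A. V. Gorshkov et al., Nat. Phys. **6**, 289 (2010).
4. P. R. Johnson, E. Tiesinga, J. V. Porto and C. J. Williams, New J. Phys. **11**, 093022 (2009).
5. S. Will et al., Nature **465**, 197 (2010).
6. P. R. Johnson, D. Blume, X. Y. Yin, W. F. Flynn and E. Tiesinga, New J. Phys. **14**, 053037 (2012).
7. X. Y. Yin, D. Blume, P. R. Johnson and E. Tiesinga, arXiv:1408.2565 (2014).
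8. W. Detmold and M. J. Savage, Phys. Rev. D **77**, 057502 (2008).
9. K. Honda, Y. Takasu, Y. Haruna, Y. Nishida and Y. Takahashi, arXiv:2402.16254 (2024).
10. M. J. Mark et al., arXiv:2005.09763 (2020).
11. G. Badel, G. Cuomo, A. Monin and R. Rattazzi, J. High Energy Phys. **11** (2019) 110.
12. J. Li, Y. Yu, A. M. Dudarev and Q. Niu, New J. Phys. **8**, 154 (2006).
13. R. Howe and T. Umeda, Math. Ann. **290**, 565 (1991).
14. J. E. Moyal, Proc. Cambridge Philos. Soc. **45**, 99 (1949).
15. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

## Methods

**Exact form of the spectrum:** Atoms with distinct, conserved nuclear spins can be treated as labelled particles. Their lowest manifold transforms as $(\mathbb C^2)^{\otimes n}$. At fixed $n_{\rm e}$, it contains each permutation representation $[n-p,p]$ once, so symmetry fixes the orbital eigenstates.

By Schur–Weyl duality, the same levels occur for bosons with an auxiliary spin $\sigma=1,2$ and total auxiliary spin $n/2-p$. Their Hamiltonian is equation (2), quantized and normal ordered, with $\sigma$ labelling the columns. It conserves $n_{\rm e}$ and the auxiliary U(2) generators, which we denote together by $Q$. Every polynomial in $b,\bar b$ with these symmetries is a polynomial in $x,y,z$.

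For the lowest-band operators, let $D=b_{\mathrm g1}b_{\mathrm e2}-b_{\mathrm g2}b_{\mathrm e1}$. Expanding gives the Capelli identity [13],

$$D^\dagger D=N_2(N_1+1)-S_-S_+,$$

where $N_\sigma$ counts bosons of spin $\sigma$ and $S_\pm$ are the auxiliary ladder operators. On a highest-weight state, $N_1=n-p$ and $N_2=p$, so $D^\dagger D=p(n-p+1)$. The operator $D$ preserves highest weight and lowers each of $n_{\rm g},n_{\rm e},N_1,N_2$ by one. Hence $D^{\dagger r}\!:\!n_{\rm g}^in_{\rm e}^j\!:\!D^r$, whose normal symbol is $x^iy^jz^r$, has the eigenvalue shown in equation (1).

That eigenvalue vanishes unless $n_{\rm g}\ge i+r$, $n_{\rm e}\ge j+r$ and $p\ge r$, and it is nonzero at equality. Equation (1) is therefore a triangular system that determines the $w_{ijr}$ uniquely from the spectrum.

**Generating functions:** We first keep finitely many eigenmodes of $h$. Let $b$ denote the lowest-band amplitudes and $c$ the others, whose energies are $\epsilon_\mu>0$. Assign loop order $L=m-k+1$ to a term of order $g^m$ with $k$ creation and $k$ annihilation amplitudes. Both parts of $\mathcal H$ have $L=0$, and Poisson brackets add loop orders.

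Consider terms of the form $P(b,\bar b)\bar c_\mu$ or $P(b,\bar b)\bar c_\mu\bar c_\nu$, and their conjugates. Canonical transformations remove them order by order, with generators obtained by dividing by $\epsilon_\mu$ or $\epsilon_\mu+\epsilon_\nu$. The generators are invariant and have $L=0$. Their composition $\Phi$ preserves $Q$ and gives

$$\mathcal H\circ\Phi=\mathcal E(b)+\bar c\,M(b)\,c+O(c^3).$$

The first term is invariant, so it depends only on $x,y,z$. Since $Q(b,c)=Q(b)+Q(c)$, each point $(b,0)$ is stationary under the constraints. Thus $\Psi_*=\Phi(b,0)$, and $\mathcal E$ is the function defined in the main text.

Let $\Delta=\sum\partial^2/\partial\psi\,\partial\bar\psi$, summed over all modes. This operator raises $L$ by one. The quantum Hamiltonian has Weyl symbol $e^{-\Delta/2}\mathcal H$. Conjugate it with the Weyl-quantized generators. Moyal and Poisson brackets differ by two loop orders [14], so through $L=1$ the new Weyl symbol is $(\mathcal H-\frac12\Delta\mathcal H)\circ\Phi$. The new normal symbol is therefore

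$$\mathcal H\circ\Phi+\tfrac12\big[\Delta(\mathcal H\circ\Phi)-(\Delta\mathcal H)\circ\Phi\big].$$

Terms that still couple the lowest band to excited states either have $L\ge1$ or are at least cubic in $c,\bar c$. The generators removing the first kind vanish at $c=0$. So do their Poisson brackets with $\mathcal H\circ\Phi$, which has no linear term. Generators removing the second kind change neither $\mathcal E$ nor $M$. We may thus set $c=0$, which gives equation (3) and

$$\mathcal W^{(1)}=\tfrac12\big[\Delta_b\mathcal E+\operatorname{Tr}M-(\Delta\mathcal H)(\Psi_*)\big]. \tag{9}$$

For an invariant function $f$, define a linear map on matrices by

$$m_f\,\xi=\operatorname{diag}(f_x,f_y)\,\xi+f_z\,\xi\operatorname{adj}(b^\dagger b),$$

where subscripts on $f$ denote derivatives and adj is the adjugate. Then $\partial f/\partial\bar b=m_fb$. The Lagrange multiplier at $\Psi_*$ is $m_{\mathcal E}$. With this multiplier held fixed, put

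$$\mathcal K=\mathcal H-\int\operatorname{tr}\Psi^\dagger m_{\mathcal E}\Psi,\qquad A=\partial_{\bar\Psi}\partial_\Psi\mathcal K,\qquad B=\partial_{\bar\Psi}\partial_{\bar\Psi}\mathcal K.$$

Canonical maps preserve the frequencies at a stationary point, so $\operatorname{Tr}(M-m_{\mathcal E})=\sum'\Omega$. On the four lowest modes, the chain rule gives

$$\Delta_b\mathcal E=\mathcal L\mathcal E+2\mathcal E_x+2\mathcal E_y+2(x+y)\mathcal E_z=\mathcal L\mathcal E+\operatorname{tr}m_{\mathcal E}.$$

Subtracting the multiplier's trace from both contributions in equation (9) gives the bracket in equation (4).

To renormalize, multiply each field in the vertex by $e^{-\theta h/2}$, restore all modes and let $\theta\to0$. Free-space scattering fixes the bare couplings to be $g_X+\Lambda g_X^2+\cdots$, with $\Lambda=(4\pi^{3/2}\theta^{1/2})^{-1}$. Inserting them in $\mathcal E$ gives the last term of equation (4). It cancels the divergence of the loop with two pairing vertices, whose local coefficient is $\sum_Xg_X^2\,\partial u/\partial g_X$. Loops with further insertions converge as $\int d^3q/q^4$. Effective-range, $p$-wave and three-body contact vertices are at least two powers of (range)$/l$ beyond leading order for every $k$.

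For the loss, add $-\frac i2\int\ell(\Psi)$ to $\mathcal H$. To first order in $\beta$ and at the lowest loop order, its transformed symbol at $c=0$ is $-\frac i2\int\ell(\Phi(b,0))$. This is equation (7).

As a check of equation (4), take ground-state atoms in a periodic box of volume $\mathcal V$. Then $\Omega^2=\epsilon(\epsilon+2g_{\rm gg}x/\mathcal V)$, and for $k\ge3$,

$$w^{(1)}_{k00}=\frac12\binom{1/2}{k}\Big(\frac{2g_{\rm gg}}{\mathcal V}\Big)^k\sum_{\epsilon>0}\epsilon^{1-k}.$$

For $k=3,4,5$, this reproduces the highest powers $2n$, $-5n^2$ and $14n^3$ in equation (2) of Ref. [8].

**Explicit couplings:** Complex conjugation is a symmetry, so we take real fields and regard $b$ as a four-vector. Write $\langle M\rangle=b\cdot Mb$. The maps $m_f$ commute, and

$$(f,f')\equiv\langle m_fm_{f'}\rangle=xf_xf'_x+yf_yf'_y+z\big[f_z(f'_x+f'_y)+f'_z(f_x+f_y)\big]+z(x+y)f_zf'_z.$$

Let $\mathsf N$ denote right multiplication by $\operatorname{adj}(b^Tb)$. Higher moments follow from $\mathsf N^2=(x+y)\mathsf N-z$, because each row contributes $z$ to $\langle\mathsf N\rangle$. Put $m=m_u$, $v=mb$ and $q=(u,u)=v\cdot v$, which is equation (5). Differentiating $q$ gives $\frac12u''v=m_qb$, where $u''$ is the Hessian.

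Let $R$ be the inverse of $h$ orthogonal to $\phi$, and let $\chi=R\phi^3$. Define

$$I=\!\int\!\phi^4,\quad J_1=\!\int\!\phi^3\chi,\quad J_2=\!\int\!\chi^2,\quad J_3=\!\int\!\phi^2\chi^2,\quad J_4=\!\int\!\phi\chi^3,$$

$$J_5=\!\int\!\phi^2\chi\,R(\phi^2\chi),\quad J_6=\!\int\!\chi\,R(\phi^2\chi),\quad J_7=\!\int\!\chi\,R\chi.$$

Write $\Psi=\phi b'+c$ with $c\perp\phi$. The constraint $Q(\Psi)=Q(b)$ implies $f(b')=f(b)-\int c\cdot m_fc+O(c^4)$ for every invariant $f$. Completing the square with $c=-\chi v(b')+\tilde c$, where $\tilde c=O(g^2)$, gives

$$\begin{aligned}\mathcal H={}&Iu-J_1q+J_3(u,q)-IJ_2\langle m^3\rangle+J_1J_2\langle m^2m_q\rangle-\tfrac16J_4\,u'''[v,v,v]\\&+\int\tilde c\cdot h\tilde c-2\int\tilde c\cdot(\phi^2\chi\,m_qb-I\chi\,m^2b)+O(g^5).\end{aligned}$$

We minimize over $\tilde c$ and use $(u,(u,q))=\frac14u'''[v,v,v]+(q,q)$. The $k$-body parts of $\mathcal E$ are

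$$\begin{aligned}\mathcal E_2&=Iu,\qquad\mathcal E_3=-J_1q,\qquad\mathcal E_4=J_3(u,q)-IJ_2\langle m^3\rangle,\\ \mathcal E_5&=(J_1J_2+2IJ_6)\langle m^2m_q\rangle-J_5(q,q)-I^2J_7\langle m^4\rangle-\tfrac23J_4\big[(u,(u,q))-(q,q)\big].\end{aligned} \tag{10}$$

For one excitation, abbreviate $\{c_1,\dots,c_{k-1}\}=\sum_jc_j\,g_{\rm gg}^{k-1-j}g_+^j$. Then

$$w_{210}=-J_1\{2,1\},\qquad w_{310}=J_3\{7,4,1\}-IJ_2\{3,0,1\},$$

$$w_{410}=(J_1J_2+2IJ_6)\{10,2,2,1\}-J_5\{24,16,4,1\}-I^2J_7\{4,0,0,1\}-J_4\{6,2,2,0\}.$$

Setting $g_+=g_{\rm gg}$ in $w_{k-1,1,0}$ gives $k\,w_{k00}$.

Inserting $\Psi_*=\phi b-\chi v+\cdots$ in equation (7) gives the three- and four-body loss of all orbital states,

$$\mathcal G=\ell\int\phi^6-2(u,\ell)\int\phi^5\chi+\cdots. \tag{11}$$

**Harmonic well:** We use oscillator units and absorb one factor $4\pi$ per coupling into the integrals. Expansion in Laguerre polynomials gives

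$$I=\sqrt{2/\pi},\qquad\chi=\frac I2\,\phi\sum_{j\ge1}\frac{L_j^{1/2}(r^2)}{2^jj}.$$

The Laguerre generating function shows that the average of $L_i^{1/2}L_j^{1/2}L_k^{1/2}$ with normalized weight $\phi^4$ is the coefficient $C_{ijk}$ of $\zeta_1^i\zeta_2^j\zeta_3^k$ in

$$\big[1-\tfrac12(\zeta_1+\zeta_2+\zeta_3)+\tfrac12\zeta_1\zeta_2\zeta_3\big]^{-3/2}.$$

With $(3/2)_j$ the rising factorial and all sums starting at 1, define

$$t_j=\frac{(3/2)_j}{4^jj!},\qquad s_0=\sum\frac{t_j}j,\qquad s_{j+1}=s_j+\frac{(4/3)^{j+3/2}-1}{j+3/2}.$$

The integrals become

$$J_1=\frac{I^2}2s_0=0.14263,\qquad J_2=\frac{I^2}4\sum\frac{t_j}{j^2}=0.06507,\qquad J_3=\frac{I^3}4\sum\frac{t_js_j}j=0.05110,$$

$$J_4=\frac{I^4}8\sum\frac{C_{ijk}}{2^{i+j+k}\,ijk}=0.0148,\qquad J_5=\frac{I^4}8\sum\frac{t_js_j^2}j=0.01964,$$

$$IJ_6=\frac{I^4}8\sum\frac{t_js_j}{j^2}=0.01759,\qquad I^2J_7=\frac{I^4}8\sum\frac{t_j}{j^3}=0.01981.$$

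These give Table I. Similarly,

$$\frac{\int\phi^5\chi}{\int\phi^6}=\frac I2\sum\frac{(3/2)_j}{3^j\,j!\,j}=0.2561.$$

For ground-state atoms, $(u,\ell)=3g_{\rm gg}x\ell$. Equation (11) then yields equation (8), with $6\times0.2561=1.537$.

**Relation between the branches:** Compare the physical system with one in which $g_+=g_-=g_{\rm d}$. In the latter, each atom keeps its orbital, so the levels do not depend on $p$ and $\mathcal W$ does not depend on $z$. Let $\Sigma(x)=\sum\sigma_kx^{k-1}$ be the difference of $(\partial_y+x\partial_z)\mathcal W(x,0,0)$ between the two systems. Equation (1) then gives equation (6).

We compute $\Sigma$ on the surface $z=xy$, where $\Psi_*=\operatorname{diag}(\psi,\sqrt y\,\eta)$ with $\eta$ normalized. On diagonal fields, $\mathcal H$ depends on $g_\pm$ only through $g_{\rm d}$. The leading order and the diagonal fluctuations therefore cancel in the difference. The off-diagonal fluctuations, in components $(\mathrm g,2)$ and $(\mathrm e,1)$, are paired by the field $g_{\rm ex}\sqrt y\,\psi\eta$.

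At $y=0$, let $(\mu_i,\zeta_i)$ and $(\lambda_j,\xi_j)$ be the eigenpairs of $h+g_{\rm gg}\psi^2$ and $h+g_+\psi^2$. Here $\zeta_0=\psi/\sqrt x$, and $\eta$ is the ground state of $h+g_{\rm d}\psi^2$, with energy $\lambda_{\rm d}$. To first order in $y$, the off-diagonal zero-point energy, including its lowest modes, is $-y\sum_{i,j\ge0}Z_{ij}$, where

$$Z_{ij}=\frac{g_{\rm ex}^2\big|\int\psi\eta\,\zeta_i\xi_j\big|^2}{\mu_i-\mu_0+\lambda_j-\lambda_{\rm d}}.$$

The two lowest frequencies of this block are $0$ and $-(x-y)\mathcal E_z$, and equation (4) omits them. Also, on this surface,

$$\mathcal L\mathcal E=(x\partial_x^2+y\partial_y^2)\big[\mathcal E(x,y,xy)\big]-(x+y)\mathcal E_z.$$

These two corrections add $-y\mathcal E_z=y(\lambda_0-\lambda_{\rm d})/x$. The identity $g_{\rm ex}\int\psi^2\eta\xi_j=(\lambda_j-\lambda_{\rm d})\int\eta\xi_j$ sums the terms with $i=0$. Including the counterterm,

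$$\Sigma(x)=\frac{\lambda_0-\lambda_{\rm d}-g_{\rm ex}\int\psi^2\eta^2}{x}-\sum_{i\ge1,\,j\ge0}Z_{ij}+\Lambda g_{\rm ex}^2\int\psi^2\eta^2. \tag{12}$$

**Proof of the theorem:** Take $k$ labelled atoms and shift the trap potential to be nonnegative. For a graph $G$ on the atoms, let $H_G$ contain only the pair interactions in $G$. Put

$$T_G(t)=e^{-tH_G},\qquad K_F(t)=\sum_{G\subseteq F}(-1)^{|F\setminus G|}\,T_G(t),$$

so that $T_G=\sum_{F\subseteq G}K_F$. An omitted time argument means $t=1$. Let $\rho(F)$ be the number of edges in a spanning forest of $F$. Constants may depend on $k$.

*(i) Forest bound.* By the Feynman–Kac formula, $T_G$ is a Brownian average of time-ordered exponentials. These are contractions because $V_X\ge0$. The sum defining $K_F$ cancels on a path unless every pair $e\in F$ collides, meaning that its separation satisfies $|\mathbf r_e|\le\varepsilon$ at some time. The kernel of $K_F$ is thus bounded by $2^{|F|}$ times the Wiener measure of such paths.

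Divide time into slots of length between $\varepsilon^2$ and $2\varepsilon^2$. Assign each collision to a slot with midpoint $t_e$. If $o_e$ is the oscillation of $\mathbf r_e$ in that slot, the collision indicator is at most

$$\gamma(\mathbf r_e(t_e))\,e^{c_0(\varepsilon+o_e)^2/\varepsilon^2},\qquad\gamma(\mathbf r)=e^{-c_0r^2/\varepsilon^2}.$$

Condition on the ends and midpoints of the chosen slots. Brownian bridges have Gaussian tails, so for small $c_0$ the oscillation factors cost only a constant and a widening of the heat kernels.

For a forest, the $\mathbf r_e$ extend to a linear coordinate system. There are boundedly many heat kernels, and each is at most a constant times a product kernel in these coordinates. The resulting operator has one factor $e^{\kappa(1-t_e)\nabla^2}\gamma\,e^{\kappa t_e\nabla^2}$ per edge, with $\kappa$ a constant. Since $\|e^{t\nabla^2}\|_{2\to\infty}\le Ct^{-3/4}$, this factor has norm at most $C\varepsilon^3\varpi(t_e)$, where $\varpi(t)=[t(1-t)]^{-3/4}$.

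Summing over slots, paths on which each pair $e$ collides in a union of slots $\mathcal I_e$ contribute an operator of norm at most

$$C\prod_{e\in F}\Big(\varepsilon\int_{\mathcal I_e}\varpi(t)\,dt\Big). \tag{13}$$

Applying this to a spanning forest gives $\|K_F\|=O(\varepsilon^{\rho(F)})$ for every $F$. The same argument applies at any fixed $t>0$.

*(ii) Cycles.* Suppose that $F$ has an edge $f$ outside a spanning forest. The cycle it closes contains two forest edges $e,e'$. By equation (13), assignments with $|t_e-t_{e'}|\le2\delta$ contribute $O(\varepsilon^{\rho(F)}\delta^{1/4})$.

In all other assignments, one of these edges, say $e$, has $|t_e-t_f|>\delta$. The dominating kernels are positive, so we may integrate over $\mathbf r_e$ first with the other coordinates fixed. Its operator now contains two Gaussians, one of them shifted, separated by a time greater than $\delta$. Its norm is at most $C_\delta\varepsilon^6\varpi(t_e)\varpi(t_f)$, uniformly in the shift. These assignments therefore contribute at most $C_\delta\varepsilon^{\rho(F)+1}$. Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $\|K_F\|=o(\varepsilon^{\rho(F)})$.

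*(iii) One pair.* Work in one channel $X$, and let $\Pi_{\mathbf r}$ restrict a function to $\mathbf r_e=\mathbf r$. Duhamel's formula reads

$$\varepsilon^{-1}K_e(t)=-\int_0^tds\int d^3\xi\;V_X(\xi)\,\big[\Pi_{\varepsilon\xi}T_\emptyset(t-s)\big]^\dagger\,\Pi_{\varepsilon\xi}T_e(s).$$

A path started at separation $\varepsilon\xi$ moves a distance of order $\sqrt\varepsilon$ by time $\varepsilon$. Its probability of colliding later tends to zero. By Brownian scaling, its mean interaction weight up to that time tends to the zero-energy scattering solution $f_X(\xi)$, normalized to one at infinity.

On continuous, compactly supported functions, it follows that $\Pi_{\varepsilon\xi}T_e(s)\to f_X(\xi)\,\Pi_0T_\emptyset(s)$ pointwise. The free heat kernel dominates both sides and supplies the integrable norm bound $C[s(t-s)]^{-3/4}$. Moreover, $\int V_Xf_X=g_X/\varepsilon\equiv\hat g_X$. By dominated convergence,

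$$\varepsilon^{-1}K_e(t)\to-\int_0^tT_\emptyset(t-s)\,\hat g\,\delta^3(\mathbf r_e)\,T_\emptyset(s)\,ds$$

strongly, where the matrix $\hat g$ has eigenvalues $\hat g_X$.

*(iv) Forest limit.* Cut $[0,1]$ into $\mathcal N$ equal slices. For a forest $F$,

$$K_F=\sum_{F_1\cup\dots\cup F_{\mathcal N}=F}K_{F_{\mathcal N}}(1/\mathcal N)\cdots K_{F_1}(1/\mathcal N).$$

At fixed $\mathcal N$, terms that repeat an edge are $O(\varepsilon^{|F|+1})$. Among the others, terms with two edges in one slice sum to $O(\varepsilon^{|F|}\mathcal N^{-1/4})$ by equation (13). The remaining terms, divided by $\varepsilon^{|F|}$, converge by (iii).

Let $\varepsilon\to0$ and then $\mathcal N\to\infty$. It follows that $\varepsilon^{-|F|}K_F$ converges strongly to $K_F^0$, the term of the Dyson series with one contact vertex on each edge.

*(v) Effective Hamiltonian.* Let $P$ and $P_0$ project onto the $2^k$ largest eigenvalues of $T_G$ and $T_\emptyset$. Define

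$$\mathcal U=PP_0(P_0PP_0)^{-1/2},\qquad H_G^{\rm eff}=-\ln(\mathcal U^\dagger T_G\,\mathcal U).$$

This Schrieffer–Wolff Hamiltonian [15] is additive over the components of $G$, because $\mathcal U$ factorizes. Its $k$-body part for the complete graph is therefore the sum of its inclusion–exclusion components over connected spanning graphs $G$.

Since $T_\emptyset$ has a gap, $H_G^{\rm eff}$ is a norm-convergent power series in $T_G-T_\emptyset$ for small $\varepsilon$. The component of $G$ collects the terms multilinear in $K_{F_1},\dots,K_{F_m}$ with $\bigcup F_i=G$. Terms with $m\ge k$ sum to $O(\varepsilon^k)$. In the other terms, $\sum\rho(F_i)\ge\rho(G)=k-1$.

By (i) and (ii), such a term is $o(\varepsilon^{k-1})$ unless $G$ is a tree and the $F_i$ partition it. The surviving terms are built from contour integrals of products of the $K_{F_i}$ with fixed resolvents, taken between finite-rank projectors. After division by $\varepsilon^{k-1}$, they converge by (iv) to the same expressions in the $K_{F_i}^0$.

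*(vi) Identification.* Consider instead the bounded potentials $\lambda\hat g_X\delta_s(\mathbf r)$, where $\delta_s$ is a nonnegative radial mollifier of width $s$. The order-$\lambda^{k-1}$ part of their $k$-body interaction is the expression found in (v), with $\delta_s$ at each vertex. The estimates in (i), (iii) and (iv) apply directly to these Dyson terms and show that they tend to $K_F^0$ as $s\to0$.

The derivation of equation (3) did not use locality. For bounded potentials, each perturbative coefficient is also the limit of its finite-mode truncations. Hence this coefficient equals the $k$-body part of $\mathcal E$ for the smeared functional.

That part is built from $\phi$ by finitely many products, integrals, convolutions with $\delta_s$ and applications of $R$. In three dimensions, $\phi$ is bounded and $R$ maps $L^2$ continuously into $L^2\cap L^\infty$. The expression therefore converges to its contact value as $s\to0$. The limit in (v) is thus $\varepsilon^{1-k}\mathcal E_k$, which proves the theorem. ∎

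**Data availability:** No experimental or simulation data were generated for this work.
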